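\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Dirichlet series of Rankin-Selberg type of all ranks]
{Dirichlet series of Rankin-Selberg type of all ranks
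for the Ikeda lift of half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An Ikeda lift of half-integral weight and degree $2n-1$ has a Dirichlet
series of Rankin-Selberg type for each size $t=1,\dots,2n-1$ of the index
of its Fourier-Jacobi coefficients. Katsurada and Kawamura evaluated the
series with $t=2n-1$. Hayashida gave a formula for $t=1$ which contains
infinitely many undetermined Petersson norms. We evaluate the series for
every $t$, including the constant, in terms of elliptic modular forms
alone. For even $t$ the result consists of two convolutions with Cohen's
Eisenstein series, multiplied by zeta functions and adjoint
$L$-functions. For odd $t$ it involves a Dirichlet series of twisted
$L$-values. For $t<2n-1$ the series is never a finite sum of Euler
products, whereas in integral weight and for odd $t$ it is a sum of two.
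The local series are determined from their symmetries and a bound for
their degree.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In this paper we determine, for every size of the index, the Dirichlet
series formed from the Petersson norms of the Fourier-Jacobi coefficients
of an Ikeda lift of half-integral weight.

Fix $n\ge1$ and an even integer $k>2n+1$. Let $g$ be a cuspidal Hecke
eigenform in the Kohnen plus-space of weight $k-n+\frac12$. Let $f$ be
the corresponding normalized eigenform of weight $2k-2n$, with Fourier
coefficients $a_f(m)$. We write
$a_f(p)=(\alpha_p+\alpha_p^{-1})p^{k-n-\frac12}$ and
\[
 L(s,f,Ad)=\prod_p\{(1-p^{-s})(1-\alpha_p^2p^{-s})(1-\alpha_p^{-2}p^{-s})\}^{-1}.
\]
Let $F$ be the Ikeda lift of $g$, of weight $k$ and degree $2n$, and let
$\psi_S$ be its Fourier-Jacobi coefficient of index $S$. Kohnen and
Skoruppa \cite{KoSk} for $n=1$, and Katsurada and Kawamura \cite{KK08}
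for all $n$, proved that
\begin{equation}\label{eq:KK}
 \zeta(2s+4n)\sum_{N\ge1}\frac{\langle\psi_N,\psi_N\rangle}{N^{s+k}}
 =\langle\psi_1,\psi_1\rangle\,\zeta(s+1)\zeta(s+2n)L(s+k,f).
\end{equation}

The Eichler-Zagier-Ibukiyama correspondence \cite{Ib} sends $\psi_1$ to
a cusp form $G$ of weight $k-\frac12$ and degree $2n-1$. For
$1\le t\le 2n-1$ we put
\[
 l=2n-1-t,\qquad h=[t/2],\qquad \varepsilon=(-1)^{h(h+1)/2}.
\]
For a positive definite half-integral matrix $M$ of size $t$, the
Fourier-Jacobi coefficient $\phi_M$ of $G$ is a Jacobi cusp form of
degree $l$. The series of rank $t$ is
\[
 \cD_t(G;s)=\sum_{M}\frac{\langle\phi_M,\phi_M\rangle}
 {\epsilon(M)\,(4^{-h}\det M)^{s+k-\frac12}},
\]
where $M$ runs over the $\GL_t(\Z)$-classes and $\epsilon(M)$ is the
order of the stabilizer of $M$. Such series were introduced by Yamazaki
\cite{Ya} in integral weight. Their continuation and functional equation
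in half-integral weight are due to Hayashida \cite{H2}.

Katsurada and Kawamura \cite{KK15} evaluated $\cD_{2n-1}(G;s)$ in their
proof of Ikeda's period conjecture. Hayashida \cite[Theorem 1.1]{H1}
expressed $\cD_1(G;s)$ as a sum of Euler products over the negative
fundamental discriminants $D_0$. The coefficients of that sum are the
norms $\langle\phi_{|D_0|},\phi_{|D_0|}\rangle$, which are not determined
there. We know of no earlier formula for $1<t<2n-1$.

We need some symbols to state the result. For $i=0,1$ let $j$ run over
the integers with $2\le j\le t$ and $j\equiv i \bmod 2$, and put
\[
 A_i(s)=\prod_j\zeta(2s+j)\zeta(2s+2l+j),\qquad
 B_i(s)=\prod_j\frac{L(2s+l+j,f,Ad)}{\zeta(2s+l+j)}.
\]
We also put
\[
 \cZ(s)=\frac{\prod_{j=2}^{t}\zeta(2s+l+j)}
 {\prod_{j=2}^{t+1}\zeta(2s+2l+j)\prod_{j=h+2}^{t}\zeta(4s+2l+2j)}.
\]
Let $\Lambda_j=\zeta(j)$ for even $j$ and $\Lambda_j=L(j,f,Ad)$ for odd
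$j$. The constants are
\begin{align*}
 K_l&=2^{n(2k-2n-1)}\langle g,g\rangle
 \prod_{j=2}^{l}\frac{\Gamma(j)\Gamma(k-n+\frac j2)}
 {\pi^j(4\pi)^{k-n+\frac j2}}\Lambda_j\qquad(l\ge1),\\
 K_0&=2^{n(2k-2n-1)}\langle g,g\rangle
 \frac{\Gamma(k-n)}{\pi^{k-n}\langle f,f\rangle},\qquad
 c_t=\frac{2^{-h-1}}{1+\delta_{t,1}}\prod_{1\le i<t/2}|\zeta(1-2i)|,\\
 C_t&=2^{-2l(k-1)-(t-h)(2k-2-t)}\,c_tK_l .
\end{align*}
Our main theorem is the following.

\begin{theorem}\label{th:main}
Let $1\le t\le2n-1$ and let $\mathrm{Re}(s)$ be large.

\textup{(1)} If $t$ is even, then
\begin{align*}
 \cD_t(G;s)=C_t\,\cZ(s)\Bigl\{&A_1(s)B_0(s)
 \sum_{d\ge1}\frac{|H(h,4d)|\,\sigma_l(d)}{d^{s+h+l+\frac12}}\\
 &+\varepsilon A_0(s)B_1(s)
 \sum_{d\ge1}\frac{|H(h,4d)|\,a_f(d)}{d^{s+k-\frac12}}\Bigr\},
\end{align*}
where $H(h,m)$ is Cohen's function \cite{Co} and
$\sigma_l(d)=\sum_{a\mid d}a^l$.

\textup{(2)} If $t$ is odd, then
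\[
 \cD_t(G;s)=C_t\,\cZ(s)\bigl\{A_1(s)B_1(s)\mathscr L(s)
 +\varepsilon A_0(s)B_0(s)\mathscr L(s+h)\bigr\},
\]
where
\begin{align*}
 \mathscr L(s)={}&\frac{\zeta(2s+2)\zeta(2s+2l+2)L(2s+l+2,f,Ad)}{\zeta(4s+2l+4)}\\
 &\times\sum_{D_0}\frac{L\bigl(k-h-1,f,(\frac{D_0}{\cdot})\bigr)}{|D_0|^{s+1}}\\
 &\qquad\times\prod_{p\nmid D_0}\Bigl\{1+p^{-2s-l-3}
 -\frac{(\frac{D_0}{p})(1+p^l)p^{h+1-k}a_f(p)}{1+p^{2s+l+2}}\Bigr\}
\end{align*}
and $D_0$ runs over the fundamental discriminants of sign $(-1)^{h+1}$,
with $1$ counted as a fundamental discriminant.
\end{theorem}

For $t=1$, after replacing $s$ by $s-n$, this is Hayashida's formula
together with the evaluation
\[
 \langle\phi_{|D_0|},\phi_{|D_0|}\rangle
 =4C_1|D_0|^{k-\frac32}L\bigl(k-1,f,(\tfrac{D_0}{\cdot})\bigr).
\]
For $t=2n-1$ it gives a new proof of the formula of \cite{KK15}.

The first part of the next corollary removes the hypothesis that $g$ is
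an eigenform. The second part shows that the contrast with
\eqref{eq:KK}, which was noted in \cite{H1}, cannot be avoided.

\begin{cor}\label{cor}
Let $1\le t\le 2n-2$.

\textup{(1)} If $G=\sum G_i$ is a sum of lifts of mutually orthogonal
eigenforms, then $\cD_t(G;s)=\sum\cD_t(G_i;s)$.

\textup{(2)} If $G$ is the lift of an eigenform, then $\cD_t(G;s)$ is not
a finite linear combination of Dirichlet series with multiplicative
coefficients.
\end{cor}

The same method extends \eqref{eq:KK} to indices of any odd size. We do
not treat indices of even size in integral weight; for the size $2n$ see
Katsurada and Kim \cite{KaKi}.

\begin{theorem}\label{th:int}
Let $t=2h+1<2n$. Define $A_i,B_i,\cZ,K_l$ as above, but with $l=2n-t$.
For large $\mathrm{Re}(s)$, summing over the classes of positive definite
half-integral $S$ of size $t$, we have
\begin{align*}
 &\sum_S\frac{\langle\psi_S,\psi_S\rangle}{\epsilon(S)(4^h\det S)^{s+k}}
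 =4^{-h(k-h-1)}c_tK_l\,\cZ(s)\\
 &\quad\times\bigl\{A_1(s)B_0(s)\zeta(s+1)\zeta(s+l+1)L(s+k,f)\\
 &\qquad+\varepsilon A_0(s)B_1(s)\zeta(s+h+1)\zeta(s+h+l+1)L(s+k-h,f)\bigr\}.
\end{align*}
\end{theorem}

We do not use the Maass relations on which \cite{H1} is based. We first
write $\langle\phi_M,\phi_M\rangle$ as a product of local factors. The
sum over $M$ is then reduced to local integrals by the mass formula,
following Ibukiyama and Saito \cite{IS} and \cite{KK15}. (Residues and
local densities are also combined by Higashitani \cite{Hi} to compute
periods of Hermitian lifts.) The central step is the evaluation of these
integrals in Proposition~\ref{prop:local}. For odd $t$ they were computed
in \cite{KK15} by a different and much longer method. Our proof covers
both parities and all primes. The idea of fixing a local factor by its
symmetries and a few special values is familiar from multiple Dirichlet
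series (cf.\ \cite{CG}).

The plan is as follows. In \S\ref{s:not} we fix the notation and quote
known facts. In \S\ref{s:prod} we integrate a product of two Siegel
series over the matrices with a given corner, and in \S\ref{s:norm} we
apply this to inner products. In \S\ref{s:zeta} we bound the poles and
the degree of local zeta integrals. In \S\ref{s:local} we evaluate the
local series. The results stated above are proved in \S\ref{s:proof}.

\section{Notation and definitions}\label{s:not}

\subsection{Quadratic forms}
We write $S[U]={}^tUSU$. The set of positive definite half-integral
matrices of size $r$ is $L_r^+$. In local statements the prime $p$ is
omitted from the notation. Thus $\Sym_r$ is the space of symmetric
matrices over $\Q_p$, and $\cL_r$ is the lattice of half-integral
matrices over $\Z_p$. We write $T\succ S$ if $S$ is the lower right
corner of $T$, and put $\cL_r^1=\{S\in\cL_r\mid S\succ1\}$. On $\cL_r$,
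and on the set of its elements with a given corner, we use the
translation invariant measure of mass one.

Quadratic characters of $\Q_p^\times$ include the trivial one, and
$\chi_x=(x,\cdot)_p$. Let $\fc(\chi)$ be the exponent of the conductor
and $\fc^*(\chi)=\max(1,\fc(\chi))$. Put $\xi_\chi=\chi(p)$ if $\chi$ is
unramified and $\xi_\chi=0$ otherwise. For nondegenerate $S\in\Sym_r$ put
$D(S)=(-4)^{[r/2]}\det S$ and
\[
 (\fe(S),\xi(S))=\begin{cases}(\ord D(S),\,0)&r\text{ odd},\\
 (\ord D(S)-\fc(\chi_{D(S)}),\ \xi_{\chi_{D(S)}})&r\text{ even}.\end{cases}
\]
For even $r$ the number $\fe(S)$ is even.

Let $\eta(S)=\pm1$ be the Clifford invariant. For odd $r$ it equals $1$
exactly when $S$ is split, so $\eta(cS)=\eta(S)$. For even $r$ we have
$\eta(cS)=\chi_{D(S)}(c)\eta(S)$. The ratio
$\eta(S_1\perp S_2)/\eta(S_1)\eta(S_2)$ depends only on the sizes and on
the square classes of the $D(S_i)$. A positive definite rational matrix
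of size $2h+1$ has $\prod_p\eta_p=\varepsilon$. Every
$\GL_r(\Q_p)$-invariant function on the nondegenerate matrices is a
linear combination of the functions $\chi(D)$ and $\eta\chi(D)$ with
$\chi$ quadratic.

For a $\GL_r(\Z_p)$-invariant function $\Phi$ on the nondegenerate
elements of $\cL_r$ we put
\[
 (E(z)\Phi)(S)=\sum_Uz^{\ord\det U}\Phi(S[U^{-1}]).
\]
Here $U$ runs over the nonsingular integral matrices with
$S[U^{-1}]\in\cL_r$, modulo $\GL_r(\Z_p)$ on the left. This is a finite
sum over the integral overlattices of the lattice $L$ of $S$. By M\"obius
inversion, $E(z)^{-1}$ is the sum over the integral overlattices in
$p^{-1}L$, those of index $p^i$ having the coefficient
$(-z)^ip^{i(i-1)/2}$.

\subsection{Siegel series}
Let $\mathbf e_p$ be the standard additive character, and let
$\nu(R)=[R\Z_p^r+\Z_p^r:\Z_p^r]$. Then $\nu(R+R')\le\nu(R)\nu(R')$ and
$|\det R|\le\nu(R)$. For $S\in\cL_r$ put
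\begin{gather*}
 b(S,X)=\sum_{R\in\Sym_r/\Sym_r(\Z_p)}\mathbf e_p(\tr SR)X^{\ord\nu(R)},\\
 \varrho_r(X)=(1-p^{-\frac{r+1}2}X)\prod_{i=1}^{[r/2]}(1-p^{2i-r-1}X^2),\qquad
 \beta(S,X)=\frac{b(S,p^{-\frac{r+1}2}X)}{\varrho_r(X)}.
\end{gather*}
These series are invariant under $\GL_r(\Z_p)$ and under multiplication
of $S$ by a unit. We use the following known facts
(\cite{Ki84}, \cite[\S5.6]{Ki93}, \cite{Ka}).

\begin{enumerate}
\item[(S1)] Let $\mathbb H$ be the hyperbolic plane over $\Z_p$. For
large $a$, $b(S,p^{-a})$ is the density at $S$ of the Gram matrix
$Q(x)\in\cL_r$ of $x\in(\mathbb H^a)^r$. On nondegenerate matrices,
$b(\cdot,X)=E(p^{r+1}X^2)b^*(\cdot,X)$, where $b^*(S,X)$ is a polynomial
which depends only on $S$ modulo $p\cL_r$.
\item[(S2)] For $S\in\cL_{r-1}$ we have
$\displaystyle b(0\perp S,X)=\frac{(1-X)(1+pX)}{1-p^{r+1}X^2}\,b(S,pX)$.
\item[(S3)] For nondegenerate $S$,
$\cF(S,X)=(1-\xi(S)p^{-1/2}X)\beta(S,X)$ is a polynomial with constant
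term $1$, and $X^{\fe(S)}\cF(S,X^{-1})=\eta(S)^r\cF(S,X)$.
\item[(S4)] Let $p$ be odd and $S=x\perp S_1$ with $x\ne0$ and $S_1$
unimodular. Then $\cF(S,X)=\sum_{i=0}^{\fe(S)}(\xi(S_1)X)^i$ for odd $r$,
and
\[
 \cF(S,X)=\sum_{i=0}^{\fe(S)/2}X^{2i}
 -\xi(S)p^{-1/2}\sum_{i=1}^{\fe(S)/2}X^{2i-1}
\]
for even $r$. The last formula also holds on $\cL_2^1$ for every $p$.
\end{enumerate}
Iterating (S2) gives
\begin{equation}\label{eq:zero}
 b(0_t,p^{-t-1}z)=\frac{1-p^{-t-1}z}{1-p^{-1}z}
 \prod_{j=1}^t\frac{1-p^{-2j}z^2}{1-p^{-j-1}z^2}.
\end{equation}

\subsection{Ikeda lift and Jacobi forms}
Let $c(m)$ be the Fourier coefficients of $g$. By Deligne's theorem
$|\alpha_p|=1$. For $T\in L_{2n}^+$ write $D(T)=D_0f_T^2$ with $D_0$
fundamental. The $T$-th Fourier coefficient of $F$ is, by \cite{Ik01},
\begin{equation}\label{eq:ikeda}
 c(|D_0|)f_T^{k-n-\frac12}\prod_p\alpha_p^{-\fe_p(T)/2}\cF_p(T,\alpha_p).
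\end{equation}
The same expression, formed with the last polynomial of (S4), is
$c(|D(T)|)$.

For Jacobi cusp forms of weight $\kappa$, degree $l$ and index
$S\in L_r^+$, with $\tau=u+iv$ and $z=x+iy$, we put as in \cite{H1}
\[
 \langle\psi,\psi'\rangle=\int\psi\overline{\psi'}\,
 e^{-4\pi\tr(Sv^{-1}[y])}(\det v)^{\kappa-l-r-1}\,du\,dv\,dx\,dy .
\]
The integral is over a fundamental domain of the Jacobi modular group. In
half-integral weight it is divided by the index of $\Gamma_0^{(l)}(4)$ in
$\mathrm{Sp}_l(\Z)$. Likewise $\langle g,g\rangle$ contains the factor
$\frac16$. For $l=0$ we put
$\langle\psi,\psi'\rangle=\psi\overline{\psi'}$.

Let $r=t+1\ge2$. For
$S=\left(\begin{smallmatrix}N&R/2\\{}^tR/2&1\end{smallmatrix}\right)$
of size $r$ put $M_S=4N-R\,{}^tR$. Over $\Z$ or $\Z_p$, the matrix $M_S$
determines $R$ modulo $2$ and hence the class of $S$. We have
$D(S)=(-1)^{t-h}4^{-h}\det M_S$. The form $\phi_M$ vanishes unless
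$M=M_S$ with $S\in L_r^+$. In that case it corresponds to $\psi_S$, and
by \cite[Lemma 3.1]{H2}
\begin{equation}\label{eq:iota}
 \langle\psi_S,\psi_S\rangle=2^{2l(k-1)}\langle\phi_{M_S},\phi_{M_S}\rangle .
\end{equation}
The map $S\mapsto M_S$ carries the measure of $\cL_r^1$ to the normalized
Haar measure on a compact open subset of $\Sym_t(\Z_p)$ of relative
volume $|2|_p^{t(t+1)/2}$.

\section{Integrals of products of Siegel series}\label{s:prod}

\begin{prop}\label{prop:corner}
Let $r,l\ge0$, let $S\in\cL_r$ be nondegenerate, and put $z=p^{r+1}XY$.
With $T$ running over $\cL_{r+l}$, we have in $\C[[X,Y]]$
\begin{multline*}
 \int_{T\succ S}b(T,X)b(T,Y)\,dT\\
 =b(0_l,p^{-1}z)\;E(p^lz^2)E(z^2)^{-1}\bigl(b(\cdot,X)b(\cdot,Y)\bigr)(S).
\end{multline*}
\end{prop}

\begin{proof}
Both sides converge near the origin, so we may take $X=p^{-a}$ and
$Y=p^{-a'}$ with large integers $a,a'$. Give
$\Lambda=\mathbb H^a\oplus\mathbb H^{a'}$ the form $Q(x)-Q(y)$, so that
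$\Lambda\cong\mathbb H^{a+a'}$. By (S1), $b(S,X)b(S,Y)$ is the density of
the tuples $w=(x,y)\in\Lambda^r$ with $Q(x)=Q(y)=S$. Let $\Pi(S)$ be the
density of the primitive ones.

A tuple of rank $r$ has the form $w=w_0U$ with $w_0$ primitive and $U$
unique modulo $\GL_r(\Z_p)$. The map $w_0\mapsto w_0U$ has Jacobian
$|\det U|^{2a+2a'}$, and $S\mapsto S[U]$ has Jacobian $|\det U|^{r+1}$.
So the tuples belonging to $U$ contribute
$z^{2\ord\det U}\Pi(S[U^{-1}])$. Thus $b(\cdot,X)b(\cdot,Y)=E(z^2)\Pi$.

The integral in the statement is the density of the same tuples $w$, each
weighted by the density of the $w'\in\Lambda^l$ which are orthogonal to
$w$ and have Gram matrix zero. The tuple $w_0$ spans a primitive totally
isotropic sublattice $\Lambda_0$, and
$\Lambda_0^\perp/\Lambda_0\cong\mathbb H^{a+a'-r}$. Hence the weight is
$|\det U|^{-l}b(0_l,p^{r-a-a'})$, and the integral equals
$b(0_l,p^{-1}z)(E(p^lz^2)\Pi)(S)$.
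\end{proof}

Now let $r+l=2n$ and $|\alpha|=1$. For nondegenerate $S\in\cL_r$ we put
\begin{align*}
 J(S)&=E(p^{-l})E(p^{-2l})^{-1}\bigl(|\beta(\cdot,\alpha p^{-l/2})|^2\bigr)(S),\\
 \mu(S)&=m_p\int_{T\in\cL_{2n},\,T\succ S}|\beta(T,\alpha)|^2\,dT,\qquad
 m_p=\frac{|1-p^{-1}\alpha^2|^2}{1+p^{-1}}.
\end{align*}

\begin{lemma}\label{lem:mu}
For $l\ge1$ we have
\[
 \mu(S)=J(S)\prod_{j=2}^l(1+p^{-j})
 \prod_{3\le j\le l,\ j\text{ odd}}|1-p^{-j}\alpha^2|^{-2}.
\]
Fix $S$ and let $S'\succ S$ run over the nondegenerate elements of
$\cL_{r+1}$. Then $\cF(S',\alpha)=O(1+\ord D(S'))$ if $l=1$, and
$\mu(S')$ is bounded if $l\ge2$.
\end{lemma}

\begin{proof}
Let $L\subset L'$ be the lattices of $S$ and $S'$, and let $L^\#$ be the
dual of $L$. Let $L''\supset L'$ be integral of index $p^i$. Then
$2i\le\ord D(S')$. The lattice $L''\cap\Q_pL$ lies between $L$ and
$L^\#$. Together with $i$ it determines the projection of $L''$ to the
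line $L^\perp$. A generator of this projection lifts to a vector of $L''$
whose other component lies in $L^\#$. So the number of $L''$ of a given
index is bounded in terms of $S$ alone.

Let $\Psi_l(S)$ be the right side of Proposition~\ref{prop:corner}, and
consider the closed bidisc $|X|,|Y|\le p^{-n-1/2}$. By the bound just
proved, (S1) and \eqref{eq:zero}, $\Psi_{l-1}(S')$ is holomorphic there.
It is $O((1+\ord D(S'))^2)$ if $l=1$. It is bounded if $l\ge2$, because
the sums over overlattices are then dominated by geometric series.
Therefore the formal identity
$\Psi_l(S)=\int_{S'\succ S}\Psi_{l-1}(S')\,dS'$ holds on the closed
bidisc. By induction on $l$ and Tonelli's theorem,
Proposition~\ref{prop:corner} holds at $X=\overline Y=\alpha p^{-n-1/2}$.
At this point $z=p^{-l}$, and
\[
 b(0_l,p^{-l-1})=\prod_{j=1}^l(1+p^{-j}),\qquad
 \frac{\varrho_{2n}(\alpha)}{\varrho_r(\alpha p^{-l/2})}
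 =\prod_{1\le j\le l,\ j\text{ odd}}(1-p^{-j}\alpha^2).
\]
This gives the formula. The two estimates are the bounds for
$\Psi_{l-1}(S')$.
\end{proof}

\section{Inner products of Fourier-Jacobi coefficients}\label{s:norm}

From now on $J_p$, $\mu_p$ and $m_p$ are formed with $\alpha=\alpha_p$.
Let $g'$ be either $g$ or an eigenform orthogonal to $g$. The objects
attached to $g'$ carry a prime. This section proves the following.

\begin{prop}\label{prop:norm}
Let $1\le r\le2n-1$, $l=2n-r$ and $S\in L_r^+$. Then
\[
 \langle\psi_S,\psi_S\rangle=K_l(\det S)^{k-\frac{r+1}2}\prod_pJ_p(S),
\]
and $\langle\psi_S,\psi'_S\rangle=0$ if $g'\ne g$.
\end{prop}

The first formula also holds for $r=2n$, if
$\prod_p|1-(\frac{D_0}p)\alpha_pp^{-1/2}|^{-2}$ is read as
$L(k-n,f,(\frac{D_0}\cdot))$. This follows from \eqref{eq:ikeda} and the
formula
\[
 \frac{|c(|D_0|)|^2}{\langle g,g\rangle}=\frac{\Gamma(k-n)}{\pi^{k-n}}
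 |D_0|^{k-n-\frac12}\frac{L(k-n,f,(\frac{D_0}\cdot))}{\langle f,f\rangle}
\]
of Kohnen and Zagier \cite{KoZa}.

By Siegel's volume formula, the fundamental domain of the Jacobi modular
group of degree $l$ has invariant volume
$\Omega_l=\prod_{j=1}^l\pi^{-j}\Gamma(j)\zeta(2j)$. We put
\[
 \cB(S)=\Omega_l^{-1}(\det S)^{\frac{r+1}2-k}\langle\psi_S,\psi'_S\rangle .
\]
For $S'=\left(\begin{smallmatrix}N&{}^tR/2\\R/2&S\end{smallmatrix}\right)
\in L_{r+1}^+$ let $\Delta=\det S'/\det S=N-\frac14S^{-1}[R]$. The mean
value of a class function $\Phi$ of $S'$ is
\[
 \mathbf M_S(\Phi)=\lim_{\sigma\to+0}\frac{\sigma}{\det(2S)}
 \sum_{R\in\Z^r/2S\Z^r}\ \sum_N\Phi(S')\Delta^{-1-\sigma}.
\]

\begin{lemma}\label{lem:mean}
For $l\ge1$ we have
$\cB(S)=(4\pi)^{\frac r2-k}\Gamma(k-\frac r2)\,\mathbf M_S(\cB)$.
\end{lemma}

\begin{proof}
This is the Rankin-Selberg method of \cite{Ya} and \cite[\S2]{H2}; we
compute the constant. Let $w(\tau)=\det v/\det v_1$, where $v_1$ is the
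upper left block of $v$ of size $l-1$. Let $\Phi_0(w)$ be the mean of
$\psi_S\overline{\psi'_S}e^{-4\pi\tr(Sv^{-1}[y])}(\det v)^k$ on a level
set of $w(\tau)$, taken modulo the subgroup of the Jacobi modular group
which preserves $w(\tau)$. Insert the Fourier-Jacobi expansions and
integrate over the real parts. This gives
\[
 \Phi_0(w)=w^k\sum_{R\in\Z^r/2S\Z^r}\sum_N
 \frac{\langle\psi_{S'},\psi'_{S'}\rangle}{\Omega_{l-1}}
 \int_{\R^r}e^{-4\pi w(\Delta+S[\lambda])}d\lambda .
\]
The invariant measure on this quotient induces the measure
$\frac12\Omega_{l-1}w^{-l-1}dw$. The Eisenstein series
$\sum_\gamma w(\gamma\tau)^s$ has the constant residue
$\Omega_{l-1}/2\Omega_l$ at $s=l$. Unfolding it, we obtain
\[
 \Omega_l^{-1}\langle\psi_S,\psi'_S\rangle
 =\lim_{\sigma\to+0}\sigma\int_0^\infty\Phi_0(w)w^{\sigma-1}dw .
\]
The integral over $\lambda$ equals
$w^{-r/2}\det(4S)^{-1/2}e^{-4\pi w\Delta}$, and the lemma follows.
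\end{proof}

For $(-1)^nD>0$ put $\hat c(D)=c(|D|)|D|^{-(2k-2n-1)/4}$. For $x\in\Z_p$
put $\beta_p[x]=\beta_p(S,\alpha_p)$ if $x=D(S)$ with $S\in\cL_2^1$, and
$\beta_p[x]=0$ if there is no such $S$.

\begin{lemma}\label{lem:g}
Let $\Sigma$ be a finite set of primes containing $2$, and let $\varphi$
be locally constant on $\prod_{p\in\Sigma}\Z_p$. The limit
\[
 \lim_{\sigma\to+0}\sigma\sum_D\hat c(D)\overline{\hat c'(D)}\varphi(D)|D|^{-1-\sigma}
\]
is zero if $g'\ne g$. If $g'=g$, it equals
\[
 2C_g\int\varphi(x)\prod_{p\in\Sigma}m_p|\beta_p[x_p]|^2\,dx,\qquad
 C_g=\frac{3(4\pi)^{k-n+\frac12}\langle g,g\rangle}{\pi\,\Gamma(k-n+\frac12)}.
\]
\end{lemma}

\begin{proof}
We use the description of the plus-space by Hiraga and Ikeda \cite{HI}
(see also \cite[\S4]{Su}). The form $g$ is a pure tensor $\otimes g_v$ in
an irreducible cuspidal representation of the metaplectic group, and
orthogonal eigenforms give inequivalent representations. For every $p$
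the local component is the unitary principal series with parameter
$\alpha_p$. Restriction to the big cell realizes it in $L^2(\Q_p)$, with
the unipotent group acting by translations. The Fourier transform of
$g_p$, that is, its Whittaker integral at the index $(-1)^nx$, is a
constant multiple of $\beta_p[x]$.

We may assume that $\varphi(D)=e^{2\pi i|D|y}$, where $y\in\Q$ is
integral outside $\Sigma$. By the Rankin-Selberg method on a congruence
subgroup, the limit is
$C_g\langle g(\cdot+y),g'\rangle/\langle g,g\rangle$, the inner products
being normalized by the index. This vanishes if $g'\ne g$. If $g'=g$, the
quotient is the product of the normalized local matrix coefficients at
$p\in\Sigma$. By Plancherel's theorem it is the integral of $\varphi$
against the probability measure proportional to
$\prod_p|\beta_p[x_p]|^2dx$. Lemma~\ref{lem:mu} with $r=l=1$ and $S=1$
gives $m_p\int_{\Z_p}|\beta_p[x]|^2dx=|2|_p$, which fixes the constant.
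\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
We show by induction on $l$ that $\cB(S)=0$ if $g'\ne g$, and that
\begin{equation}\label{eq:B}
 \cB(S)=2^{n(2k-2n-1)+1}C_g\prod_{j=1}^l
 \frac{\Gamma(k-n+\frac j2)}{(4\pi)^{k-n+\frac j2}}\prod_p\mu_p(S)
\end{equation}
if $g'=g$. By Lemma~\ref{lem:mu} we have
$\prod_p\mu_p(S)=\prod_{j=2}^l\Lambda_j\zeta(2j)^{-1}\prod_pJ_p(S)$, so
this is the proposition. Let $\Sigma$ be the set of primes dividing
$2D(S)$.

Let $l=1$ and $T\succ S$, and let $a$ be the $\Sigma$-part of $f_T$. By
\eqref{eq:ikeda} and (S4),
\[
 \cB(T)=2^{n(2k-2n-1)}\,\hat c(D)\overline{\hat c'(D)}\,\Phi(T),
 \qquad D=D(T)/a^2,
\]
where $\Phi(T)$ is a product of local factors at $p\in\Sigma$. If $g'=g$,
then $\Phi(T)=\prod_{p\in\Sigma}|\cF_p(T,\alpha_p)|^2$. Fix $R$ and $a$.
The map $N\mapsto D$ is affine, and its slope $\pm4D(S)/a^2$ is a unit
outside $\Sigma$. So Lemma~\ref{lem:g} applies to the sum over $N$. By
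the product formula, the change of variables from $D$ to $N$ has the same
effect on the mean value and on the integral over
$\prod_{p\in\Sigma}\Z_p$. By Lemma~\ref{lem:mu} the contribution of $a$
is $O(a^{-1})$, uniformly in $\sigma$. Since $a$ is composed of primes in
$\Sigma$, we may sum over $a$. Finally
$\beta_p[D]\cF_p(T,\alpha_p)=\beta_p(T,\alpha_p)$ for $p\in\Sigma$. Hence
$\mathbf M_S(\cB)$ is zero if $g'\ne g$, and is
$2^{n(2k-2n-1)+1}C_g\prod_{p\in\Sigma}\mu_p(S)$ if $g'=g$. As
$\mu_p(S)=1$ for $p\notin\Sigma$, Lemma~\ref{lem:mean} settles the case
$l=1$.

Let $l\ge2$. By Lemma~\ref{lem:mean} it suffices to show that
$\mathbf M_S(\prod_p\mu_p)=\prod_p\mu_p(S)$. The function $\mu_p(S')$ is
bounded, it is locally constant where $D(S')\ne0$, and its integral over
$S'\succ S$ is $\mu_p(S)$. So the identity holds for the product over
$p\le P$. For $p\notin\Sigma$ the integral overlattices of $S'$ form a
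chain. If $S'$ has even size, then $l-1\ge2$. Hence (S4) and
Lemma~\ref{lem:mu} give
\[
 |\mu_p(S')-1|\le Cp^{-3/2}+Cp^{-1/2}\mathbf 1_{p\mid D(S')}
\]
with $C$ independent of $p$ and $S'$. Expand the product of these bounds,
and use that an integer $a$ has at most $x/a$ multiples in $[1,x]$. We
find that the upper mean value of $|\prod_{p>P}\mu_p(S')-1|$ is
$O_S(\sum_{p>P}p^{-3/2})$. Letting $P\to\infty$ completes the induction.
\end{proof}

\section{Local zeta integrals of symmetric matrices}\label{s:zeta}

Fix $p$ and put $u=p^{-s}$. For a Schwartz function $\Phi$ on $\Sym_r$
and a $\GL_r(\Q_p)$-invariant function $\omega$, the integral
\[
 Z(\Phi,\omega)=\int_{\Sym_r}\Phi(S)\omega(S)u^{\ord D(S)}dS
\]
is a rational function of $u$. For a quadratic character $\chi$ let
\[
 \gamma(s,\chi)=p^{\fc(\chi)(\frac12-s)}
 \frac{1-\xi_\chi p^{-s}}{1-\xi_\chi p^{s-1}}
\]
be Tate's gamma factor divided by the root number. It has order
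$\fc^*(\chi)$ in $u$ as $u\to\infty$. We quote the local functional
equation.

\begin{prop}[Sweet \cite{Sw}, Ikeda {\cite[\S2]{Ik17}}]\label{prop:fe}
Let $m=[r/2]$ and $\gamma_i=\prod_{j=1}^m\gamma(2s+2j+i,1)$. Then
\[
 Z(\Phi,\omega)=\int_{\Sym_r}\widehat\Phi(R)\,w(R)\,\Gamma(R,s)^{-1}
 |\det R|^{-s-\frac{r+1}2}dR,
\]
where $w$ is a $\GL_r(\Q_p)$-invariant function independent of $s$ and
$\Phi$, and $\Gamma(R,s)$ is given by the table
\[
\begin{array}{c|cc}
 &\omega=\chi(D)&\omega=\eta\chi(D)\\ \hline
 r\text{ odd}&\gamma(s+1,\chi)\gamma_1&\gamma(s+m+1,\chi)\gamma_0\\
 r\text{ even}&\ \gamma(s+1,\chi)\gamma(s+m+1,\chi\chi_{D(R)})^{-1}\gamma_1\ &\gamma_0
\end{array}
\]
For even $r$ and $\omega=\chi(D)$, the function $w$ does not depend on
$\chi$.
\end{prop}

The cited formulas contain a factor $|2|^{-2ms}$, which we have absorbed
by using $D(S)$ in place of $\det S$. The root numbers $\varepsilon(\chi)$
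are absorbed in $w$. For the last assertion one uses
$\varepsilon(\chi\chi_x)=\chi(x)\varepsilon(\chi)\varepsilon(\chi_x)$.

\begin{lemma}\label{lem:pole}
For a Schwartz function $\Phi$ on $\Sym_t$, the functions
\begin{gather*}
 Z(\Phi,\chi(D))\,(1-\xi_\chi p^{-1}u)
 \prod_{3\le j\le t+1,\ j\text{ odd}}(1-p^{-j}u^2),\\
 Z(\Phi,\eta\chi(D))\prod_{2\le j\le t+1,\ j\text{ even}}(1-p^{-j}u^2)
\end{gather*}
are Laurent polynomials. For odd $t$, the factor with $j=t+1$ may be
replaced by $1-\xi_\chi p^{-(t+1)/2}u$. The residues of $Z(\Phi,\omega)$
at $u=\pm p^{(t+1)/2}$ are constant multiples of $\Phi(0)$.
\end{lemma}

\begin{proof}
We use induction on $t$. Suppose first that $\Phi(0)=0$. By a partition
of unity and the action of $\GL_t(\Q_p)$, we may assume that $\Phi$ is
supported near $S_1\perp0_j$, with $S_1$ nondegenerate and $j<t$. Take
the Schur complement of the first block as a coordinate. Then
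$Z(\Phi,\omega)$ becomes a combination, with monomial coefficients, of
integrals over $\Sym_j$. They involve the same $\chi(D)$ in the first
case, and functions $\eta\chi'(D)$ in the second. So only the poles
allowed for $t-1$ occur.

For general $\Phi$ and $\det U=p^{-1}$, the function
$\Phi(S)-\Phi(S[U])$ vanishes at $0$, and its integral is
$(1-p^{-t-1}u^2)Z(\Phi,\omega)$. Hence the only new poles are simple
poles at $u^2=p^{t+1}$, and their residues depend only on $\Phi(0)$. At
these points the exponent of $|\det R|$ in Proposition~\ref{prop:fe} has
real part zero. So there is a pole only if $\Gamma(R,s)^{-1}$ has one,
and the table gives the assertion.
\end{proof}

Let $\Phi_{a,b}(S)$ be the coefficient of $X^aY^b$ in
$\beta(S,X)\beta(S,Y)$. On $\cL_r$ it is a finite linear combination of
the functions $\mathbf e_p(\tr SR)$ with $\nu(R)\le p^{a+b}$.

\begin{lemma}\label{lem:degree}
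Let $r=t+1$. For every $\GL_r(\Q_p)$-invariant function $\omega$, the
rational function
$\int_{\cL_r^1}\Phi_{a,b}(S)\omega(S)u^{\fe(S)}dS$ is $O(|u|^{a+b-t})$ as
$u\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $\omega(cS)=\chi_0(c)\omega(S)$ for units $c$, with $\chi_0$
quadratic. Let $\Phi(S)=\chi_0(S_{rr})\Phi_{a,b}(S)$ if $S\in\cL_r$ and
$S_{rr}$ is a unit, and $\Phi(S)=0$ otherwise. Scaling by units gives
\[
 Z(\Phi,\omega)=(1-p^{-1})\int_{\cL_r^1}\Phi_{a,b}(S)\omega(S)u^{\ord D(S)}dS .
\]
On the support of $\widehat\Phi$ we have
$|\det R|\le\nu(R)\le p^{a+b+\fc^*(\chi_0)}$. Hence the integral of
$\widehat\Phi(R)|\det R|^{-s-(r+1)/2}$ over any open orbit is
$O(|u|^{a+b+\fc^*(\chi_0)})$.

If $r$ is odd and $\omega$ is $\chi(D)$ or $\eta\chi(D)$, then
$\chi_0=\chi$ and $\Gamma$ has order $\fc^*(\chi)+t$. This proves the
lemma for odd $r$.

Let $r=2m$. For a square class $\theta$ let $1_\theta$ be the
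characteristic function of $D(S)\in\theta$, and let
$\delta=\fc(\chi_\theta)$. On the support of $1_\theta$ we have
$\fe(S)=\ord D(S)-\delta$. For $\omega=\eta1_\theta$ we have
$\chi_0=\chi_\theta$, and the order is at most
$a+b+\max(1,\delta)-r-\delta\le a+b-t$.

For $\omega=1_\theta$ we have $\chi_0=1$. Since $w$ does not depend on
$\chi$, it suffices to show that
\[
 \sum_\chi\chi(\theta)\frac{\gamma(s+m+1,\chi\chi')}{\gamma(s+1,\chi)}=O(|u|^\delta)
\]
for every quadratic $\chi'$. A term has order
$\fc^*(\chi\chi')-\fc^*(\chi)$. This is $0$ for odd $p$ and at most $2$
for $p=2$. So only the case $p=2$, $\delta=0$ remains. A term of positive
order then requires $c=\fc(\chi')\in\{2,3\}$ and $\fc(\chi)<c$. All such
terms have $\chi(\theta)=1$ and the same numerator, a constant times
$u^c$. The sum of $\gamma(s+1,\chi)^{-1}$ over the two unramified
characters is $(1-u^2/4)^{-1}=O(|u|^{-2})$, which settles $c=2$. The two
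characters of conductor $4$ add $4u^{-2}$. The total is then
$O(|u|^{-4})$, which settles $c=3$.
\end{proof}

\section{Local series of Rankin-Selberg type}\label{s:local}

Let $t\ge1$, $r=t+1$ and $h=[t/2]$. In this section we evaluate
\[
 I(\omega)=\int_{\cL_r^1}\omega(S)\cF(S,X)\cF(S,Y)u^{\fe(S)}dS .
\]
Put $\eta_*(S)=\eta(S)$ for even $t$ and $\eta_*(S)=\eta(M_S)$ for odd
$t$. In both cases this is the invariant of a matrix of size $2h+1$. We
write $z=XY$ and $W=u^2z$, and put
\[
 Q_i(u)=\prod_{\substack{2\le j\le t\\ j\equiv i\bmod 2}}(1-p^{-j}u^2),\qquad
 \cA(W)=(1-p^{-t-1}W)\prod_{j=h+2}^t(1-p^{-2j}W^2).
\]
For even $t$ let $q(x)=x_0^2+\sum_{i=1}^hx_ix_{h+i}$, and let
\[
 \Theta_\chi(u)=\int_{\Z_p^r}\chi(q(x))u^{\ord q(x)}dx .
\]
For odd $t$ and a square class $\theta$, let $\delta=\fc(\chi_\theta)$,
$\xi=\xi_{\chi_\theta}$ and
\[
 \cE_\theta(\sigma)=(1+\sigma)(1+\xi^2p^{-1}\sigma)
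 -\xi p^{-1/2}\sigma(X+X^{-1}+Y+Y^{-1}).
\]

\begin{prop}\label{prop:local}
\textup{(1)} If $t$ is even, then
\[
 I(\chi(D))=\frac{Q_1(1)\cA(W)}{Q_1(u)Q_1(uz)Q_0(uX)Q_0(uY)}\cdot
 \frac{\Theta_\chi(u)-z\Theta_\chi(uz)}{1-z}.
\]
The substitution $(X,u)\mapsto(X^{-1},uX)$ turns this into
$I(\eta_*\chi(D))$.

\textup{(2)} If $t$ is odd, put $P_1(u)=(1-p^{-2}u^2)Q_1(u)$,
$P_0(u)=(1-p^{-r}u^2)Q_0(u)$ and $\kappa=\frac12(1-p^{-1})Q_1(1)$. Then
\begin{align*}
 I(1_\theta)&=\frac{\kappa\,p^{-\delta}\cA(W)\,\cE_\theta(p^{-2}W)}
 {P_1(u)P_1(uX)P_1(uY)P_1(uz)},\\
 I(\eta_*1_\theta)&=\frac{\kappa\,p^{-\delta r/2}\cA(W)\,\cE_\theta(p^{-r}W)}
 {P_0(u)P_0(uX)P_0(uY)P_0(uz)}.
\end{align*}
\end{prop}

We begin with three remarks which serve for both parts.

First, $I(\omega)$ is a series in the monomials $X^aY^bu^e$ with
$0\le a,b\le e$. The involutions $\iota_X:(X,u)\mapsto(X^{-1},uX)$ and
$\iota_Y:(Y,u)\mapsto(Y^{-1},uY)$ act on such series. They fix $W$ and
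permute $u,uX,uY,uz$. By (S3), both send $I(\omega)$ to
$I(\eta^r\omega)$.

Second, call $e-a-b$ the \emph{weight} of $X^aY^bu^e$. The images of this
monomial under $\iota_X$, $\iota_Y$ and $\iota_X\iota_Y$ have weights
$a-b$, $b-a$ and $a+b-e$. Through $S\mapsto M_S$, Lemma~\ref{lem:pole}
applies to the coefficients of $X^aY^b$ in $I(\omega)$, and the origin
corresponds to $0_t\perp1$. If $P(u)$ is a denominator given by that
lemma, then all weights in $P(u)I(\omega)$ are at most $\deg P-t$, by
Lemma~\ref{lem:degree}. Multiplication by polynomials in $X,Y,uX,uY$
preserves this bound. In a series whose weights are bounded above we may
substitute any number for $u$, and the result lies in $\C[[X,Y]]$.

Third, let $u_0^2=p^r$. From (S2) and $b(1,X)=1-X$ we get
\begin{equation}\label{eq:origin}
 \beta(0_t\perp1,X)^{-1}=\begin{cases}Q_0(u_0X)&t\text{ even},\\
 P_0(u_0X)&t\text{ odd}.\end{cases}
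\end{equation}
Directly from the definitions,
\begin{equation}\label{eq:Aspecial}
 \cA(p^rz)=\begin{cases}(1-z)Q_1(u_0z)&t\text{ even},\\
 (1-z)Q_0(u_0z)&t\text{ odd}.\end{cases}
\end{equation}

\subsection{The case of even $t$}
Put $\widetilde P(u)=(1-\xi_\chi p^{-1}u)(1-p^{-r}u^2)$,
$P=\widetilde PQ_1$ and $\vartheta=\widetilde P\Theta_\chi$. Let
$\lambda(x)$ be the density of the values of $q$ on $\Z_p^r$.

\begin{lemma}\label{lem:base}
The function $\vartheta$ is a polynomial of degree at most $1$, and
\[
 P(u)\int_{\cL_r^1}\chi(D(S))u^{\fe(S)}dS=Q_1(1)\vartheta(u).
\]
\end{lemma}

\begin{proof}
By homogeneity, $(1-p^{-r}u^2)\Theta_\chi(u)$ is the integral over the
primitive vectors. The form $q$ is smooth modulo $p$ at its primitive
zeros, so its values on primitive vectors have constant density on
$p\Z_p$. Hence $\vartheta$ is a polynomial of degree at most
$|\xi_\chi|$. The same holds for the left side, by Lemmas~\ref{lem:pole}
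and \ref{lem:degree}. If $\chi$ is unramified, the two sides agree at
$u=\xi_\chi$, where both integrals equal $1$. It remains to compare them
at $u=0$.

The matrices in $\cL_r$ with $D(S)\in\Z_p^\times$ have volume
\[
 \frac{|\GL_r(\mathbb F_p)|}{p^{r(r+1)/2}|\mathrm{SO}_r(\mathbb F_p)|}
 =(1-p^{-1})Q_1(1)(1-p^{-r}).
\]
Scaling shows that $D(S)$ is uniformly distributed on $\Z_p^\times$.
If $x$ is a unit and $D(S)\in x\Z_p^{\times2}$, then $S$ is equivalent to
$xq$. On this orbit $S_{rr}$ is distributed like the value of $xq$ at a
primitive vector, so it has density $\lambda(x)/(1-p^{-r})$ at $1$. Thus
on $\cL_r^1$ the density of $D(S)$ at a unit $x$ is $Q_1(1)\lambda(x)$,
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}\,\textup{(1)}]
Put $\cN=P(u)P(uz)Q_0(uX)Q_0(uY)I(\chi(D))$. Since $\deg P\le t+1$, the
weights in $\cN=\iota_X\iota_Y\cN$ are at most $1$. Since $\deg Q_0=t$,
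the weights in
\[
 \iota_X\cN=\iota_Y\cN=P(uX)P(uY)Q_0(u)Q_0(uz)I(\eta\chi(D))
\]
are at most $0$. So the monomials of $\cN$ satisfy $a=b$ and
$|e-2a|\le1$, and
\begin{equation}\label{eq:shape-even}
 \cN=c_0(W)+c_1(W)\,u(1+z)
\end{equation}
with power series $c_0,c_1$. Such a series is determined by its values at
the two points $u=u_0=\pm p^{r/2}$. By the last assertion of
Lemma~\ref{lem:pole} and by Lemma~\ref{lem:base}, the value of
$P(u)I(\chi(D))$ at $u_0$ is
$Q_1(1)\vartheta(u_0)\beta(0_t\perp1,X)\beta(0_t\perp1,Y)$. Hence
\eqref{eq:origin} gives
\[
 \cN|_{u=u_0}=Q_1(1)\vartheta(u_0)P(u_0z).
\]
With $u'=uz$, the proposition asserts that
\[
 \cN=Q_1(1)\cA(W)\,
 \frac{u\vartheta(u)\widetilde P(u')-u'\vartheta(u')\widetilde P(u)}{u-u'} .
\]
The fraction is a combination of terms $(u^iu'^j-u'^iu^j)/(u-u')$ with
$|i-j|\le2$, and $uu'=W$. So the right side has the form
\eqref{eq:shape-even}. At $u=u_0$ we have $\widetilde P(u_0)=0$, and by
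\eqref{eq:Aspecial} the right side equals $Q_1(1)\vartheta(u_0)P(u_0z)$.
This proves (1).
\end{proof}

\subsection{The case of odd $t$}
\begin{proof}[Proof of Proposition~\ref{prop:local}\,\textup{(2)}]
Let $\cN_\theta$ and $\cN^*_\theta$ be the products of $I(1_\theta)$ and
$I(\eta_*1_\theta)$ with their asserted denominators. They are even in
$u$ and fixed by $\iota_X$ and $\iota_Y$. Their weights are at most $1$,
because $\deg P_i=t+1$. So their monomials satisfy $|a-b|\le1$ and
$|e-a-b|\le1$, and both series have the form
\begin{equation}\label{eq:shape-odd}
 c_0(W)+c_1(W)\,u^2(1+z)(X+Y).
\end{equation}
Such a series is determined by its value at one point $u\ne0$. Put
$\Xi_\theta=(1-\xi p^{-1/2}X)(1-\xi p^{-1/2}Y)$. On the support of
$1_\theta$ we have $\cF(S,X)\cF(S,Y)=\Xi_\theta\beta(S,X)\beta(S,Y)$.
Moreover $\cE_\theta(z)=(1+z)\Xi_\theta$.

By Lemma~\ref{lem:pole}, $Z(\Phi,\chi(D))$ has a pole at $u=p$ only for
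$\chi=1$. Hence $p^\delta\cN_\theta|_{u=p}=\Xi_\theta\Upsilon$ with
$\Upsilon$ independent of $\theta$. For ramified $\chi_\theta$,
\eqref{eq:shape-odd} gives $\Upsilon=a_0(z)+a_1(z)(X+Y)$. For $\theta=1$
it then gives $a_1=0$, since no term in $(X+Y)^2$ may occur. Therefore
\[
 \cN_\theta=p^{-\delta}c(W)\cE_\theta(p^{-2}W)
\]
with a power series $c$ independent of $\theta$.

To find $c$ we put $u=1$. Proposition~\ref{prop:corner} for the corner
$1$, together with \eqref{eq:zero}, gives
\[
 \sum_\theta\frac{I(1_\theta)}{\Xi_\theta}\Big|_{u=1}
 =\frac{\cA(z)}{(1-\frac zp)(1-\frac{X^2}p)(1-\frac{Y^2}p)Q_1(X)Q_1(Y)Q_1(z)} .
\]
Now set $Y=-X$. The sum of $p^{-\delta}$ over the ramified classes is
$2/p$ for every $p$. So we obtain
\[
 c(z)\,\frac{2(1+p^{-1})(1+p^{-2}z)^2}{1+p^{-1}z}
 =\frac{(1-p^{-2})Q_1(1)(1+p^{-2}z)^2\cA(z)}{1+p^{-1}z}.
\]
Thus $c=\kappa\cA$, which is the first formula.

For the second formula let $u_0=p^{r/2}$. By \eqref{eq:shape-odd} the
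value of $\cN_\theta^*$ at $X=Y=0$ is a constant $\kappa_\theta$. By
Lemma~\ref{lem:pole}, \eqref{eq:origin} and \eqref{eq:Aspecial},
\[
 \cN^*_\theta|_{u=u_0}=\kappa_\theta\,\Xi_\theta P_0(u_0z)
 =\kappa_\theta\,\cA(p^rz)\cE_\theta(z).
\]
Hence $\cN^*_\theta=\kappa_\theta\cA(W)\cE_\theta(p^{-r}W)$. On $\Sym_t$,
multiplication by a scalar fixes the origin, $\eta$ and the measure
$|\det M|^{-r/2}dM$. It permutes the square classes of $\det M$
transitively. So the residue of
$\int_{\cL_r^1}\eta_*1_\theta u^{\ord D(S)}dS$ at $u_0$ does not depend
on $\theta$, and $\kappa_\theta=u_0^{-\delta}\kappa_1$. Finally, if
$\theta=1$ and $\fe(S)=0$, then $S\cong\mathbb H^{r/2}$ and $\eta_*(S)=1$.
So $\kappa_1$ is also the constant term of $I(1_1)$, namely $\kappa$.
\end{proof}

\section{Proof of main theorem}\label{s:proof}

We use Siegel's mass formula \cite[\S6.8]{Ki93} in the following form.
Let $\Phi=\prod_p\Phi_p$ be a product of $\GL_t(\Z_p)$-invariant
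functions. Summing over the classes of positive definite integral
matrices $M$ of size $t$ and determinant $\Delta$, we have
\begin{equation}\label{eq:mass}
 \sum_M\frac{\Phi(M)}{\epsilon(M)}
 =\frac{\Delta^{\frac{t-1}2}}{2(1+\delta_{t,1})}
 \prod_{j=2}^t\frac{\Gamma(\frac j2)\zeta(j)}{\pi^{j/2}}
 \sum_{i=0,1}\eta_\infty^i\prod_p\tilde\rho_p^{(i)}(\Delta).
\end{equation}
Here $\tilde\rho_p^{(i)}$ is the density of the image under $\det$ of the
measure $\Phi_p\eta_p^i\,dM$, where $\Sym_t(\Z_p)$ has volume one, and
$\eta_\infty$ is the value of $\prod_p\eta_p$ on positive definite
matrices. Indeed, Siegel's local density of $M$ is
$\frac12\prod_{j=1}^t(1-p^{-j})$ divided by the volume of the orbit of
$M$. The set $\Delta\Z_p^{\times2}$ has volume
$\frac12(1-p^{-1})|2\Delta|_p$. The factor
$\frac12(1+\eta_\infty\prod_p\eta_p)$ selects the families of local
classes which form a genus, as in \cite{IS}.

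\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $r=t+1$, $M=M_S$ and $d=4^{-h}\det M$. By \eqref{eq:iota},
Proposition~\ref{prop:norm} and the remark after it,
\[
 \langle\phi_M,\phi_M\rangle
 =2^{-2l(k-1)}K_l\,(4^{h-t}d)^{k-1-\frac t2}\prod_pJ_p(S).
\]
We insert this in \eqref{eq:mass}. Passing from $dM$ and $\det M$ to $dS$
and $D(S)$ multiplies the product of the densities by
$4^h2^{-t(t+1)/2}$. The pair $(\eta_p,\eta_\infty)$ may be replaced by
$(\eta_*,\varepsilon)$. From now on
\[
 u=p^{-s},\qquad X=\alpha_pp^{-l/2},\qquad Y=\alpha_p^{-1}p^{-l/2},
 \qquad W=p^{-2s-l}.
\]

A density $\rho_p$ which is invariant under $\Z_p^{\times2}$ is
determined by the integrals $\int\rho_p(x)\chi(x)u^{\ord x}dx$.
Multiplying all of them by $u^2$ replaces $\rho_p(x)$ by
$p^2\rho_p(x/p^2)$, and so multiplies
$\sum_dd^{-s-1}\prod_p\rho_p(\pm d)$ by $p^{-2s}$. Hence a power series
in $u^2$ which is independent of $\chi$ can be taken out of the Dirichlet
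series as an Euler factor.

We apply this first to the operators $E$ in $J_p$. The integral
overlattices of $S$ correspond bijectively, with the same index, to the
matrices $M_S[U^{-1}]$ which are again of the form $M_{S'}$. The map
$M\mapsto M[U]$ has Jacobian $|\det U|^{t+1}$, and
$\sum_Ux^{\ord\det U}=\prod_{i=0}^{t-1}(1-p^ix)^{-1}$. So $E(z)$
multiplies the integrals by $\prod_{j=2}^{t+1}(1-p^{-j}zu^2)^{-1}$. We
arrive at
\begin{multline}\label{eq:reduced}
 \cD_t(G;s)=C\prod_{j=2}^{t+1}\frac{\zeta(2s+l+j)}{\zeta(2s+2l+j)}\\
 \times\sum_{i=0,1}\varepsilon^i\sum_{d\ge1}d^{-s-1}
 \prod_p\rho_p^{(i)}((-1)^{t-h}d).
\end{multline}
Here $\rho_p^{(i)}$ is the density of the image under $D$ of the measure
$\eta_*^i\beta(S,X)\beta(S,Y)dS$ on $\cL_r^1$, and
\[
 C=\frac{C_t}{c_t}\cdot\frac{2^{(t+1)(h-\frac t2)-1}}{1+\delta_{t,1}}
 \prod_{j=2}^t\frac{\Gamma(\frac j2)\zeta(j)}{\pi^{j/2}} .
\]

Now we use Proposition~\ref{prop:local}. The product of $\prod_p\cA(W)$
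and the zeta quotients in \eqref{eq:reduced} is $\cZ(s)$, and
\[
 \prod_pQ_i(u)Q_i(uXY)=A_i(s)^{-1},\qquad
 \prod_pQ_i(uX)Q_i(uY)=B_i(s)^{-1}.
\]
The factor $\prod_pQ_1(1)$ cancels the values $\zeta(j)$ with $j$ odd in
the product displayed in $C$. We also have
\begin{equation}\label{eq:dup}
 \pi^{-2i-\frac12}\Gamma(i)\Gamma(i+\tfrac12)\zeta(2i)=|\zeta(1-2i)| .
\end{equation}

Let $t$ be even and $D=(-1)^hd$. The last fraction in
Proposition~\ref{prop:local}\,(1) corresponds to the density
$\lambda_p(x)\sum_{j=0}^{e}(XY)^j$, where $e=\ord x$. Its image under
$\iota_X$ corresponds to $\lambda_p(x)\sum_{j=0}^eX^{e-j}Y^j$. At $x=D$
the products over $p$ of these two finite sums are $\sigma_l(d)d^{-l}$
and $a_f(d)d^{h+1-k}$. The values of $\sum_{i=1}^hx_ix_{h+i}$ have
density $(1-p^{-h})\sum_{j=0}^{\ord y}p^{j(1-h)}$ at $y$. Therefore
\[
 \lambda_p(D)=(1-p^{-h})\sum_{j\ge0}p^{-jh}\,
 \#\{x\bmod p^j\mid x^2\equiv D\bmod p^j\}.
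\]
So $\prod_p\lambda_p(D)=L_{4D}(h)/\zeta(2h)$, where $L_{4D}(s)$ is the
$L$-function of the discriminant $4D$ in \cite{Za}. By \cite{Co},
\[
 |H(h,4d)|=2^h\pi^{-h}\Gamma(h)d^{h-\frac12}L_{4D}(h).
\]
Inserting this and \eqref{eq:dup} in \eqref{eq:reduced} gives (1).

Let $t$ be odd. We group the terms of \eqref{eq:reduced} according to the
fundamental discriminant $D_0$ of $(-1)^{h+1}d$. Let $\theta$ be the
class of $D_0$ at $p$. The part of the sum over $d$ which belongs to
$D_0$ is
\[
 \prod_p\frac{2}{|2|_p(1-p^{-1})}\cdot
 \frac{u^\delta I(\eta_*^i1_\theta)}{\Xi_\theta}.
\]
We have $\prod_pp^\delta=|D_0|$ and
$\prod_p\Xi_\theta^{-1}=L(k-h-1,f,(\frac{D_0}\cdot))$. For $l=0$ the
latter is read as in \S\ref{s:norm}; this is harmless, since the factor
depends only on $D_0$. With $\sigma=p^{-2s-l-2}$, the quotient
$\cE_\theta(\sigma)/(1+\sigma)$ is $1$ for $p\mid D_0$. For $p\nmid D_0$
it is the expression in braces in the definition of $\mathscr L(s)$.
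Hence, apart from the factor $\prod_pQ_1(1)\cA(W)$, the sum over $d$ is
$2A_1(s)B_1(s)\mathscr L(s)$ for $i=0$. For $i=1$ it is
$2A_0(s)B_0(s)\mathscr L(s+h)$, because $r=2h+2$. Together with
\eqref{eq:dup} this gives (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) follows from \eqref{eq:iota} and the orthogonality in
Proposition~\ref{prop:norm}.

For (2), let $a(d)$ be the coefficient of $d^{-s-1}$ in $\cD_t(G;s)$.
Suppose that $a$ is a linear combination of $m$ multiplicative functions.
Then every matrix $(a(p^2\ell))_{p,\ell}$ indexed by two disjoint sets of
primes has rank at most $m$.

Choose $m+1$ odd primes $p$ with $a_f(p)\ne0$, and a sign $\xi_p$ for
each of them. Let $\ell\to\infty$ through the primes for which
$D=(-1)^{t-h}\ell$ satisfies $D\equiv1\bmod4$ and $(\frac Dp)=\xi_p$. Put
$\Lambda(\ell)=L_{4D}(h)$ for even $t$ and
$\Lambda(\ell)=L(k-h-1,f,(\frac D\cdot))$ for odd $t$. This number is not
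zero; for odd $t$ we have $l\ge2$, so the Euler product converges
absolutely. Theorem~\ref{th:main} gives
\[
 a(p^2\ell)/\Lambda(\ell)=x_p+y_p\xi_p+O(\ell^{-1/2}),
\]
with $x_p,y_p$ independent of $\ell$ and of the signs. Here $y_p\ne0$.
For odd $t$ it is a nonzero multiple of $a_f(p)$. For even $t$ it comes
from $L_{4Dp^2}(h)=L_{4D}(h)(1-\xi_pp^{-h}+p^{1-2h})$. As the signs vary,
the vectors $(x_p+y_p\xi_p)_p$ span $\C^{m+1}$. This contradicts the
bound on the rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:int}]
Consider $I=\int_{\cL_t}\cF(S,X)\cF(S,Y)u^{\fe(S)}dS$ with indeterminates
$X,Y$. Then $\iota_XI=\iota_YI$ is the same integral with $\eta(S)$
inserted. By Lemma~\ref{lem:pole}, the coefficients of $X^aY^b$ in these
two integrals have the denominators
\[
 P(u)=(1-p^{-1}u)Q_1(u),\qquad P^*(u)=(1-p^{-h-1}u)Q_0(u),
\]
both of degree $t$. The Fourier transform of $\Phi_{a,b}$, extended by
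zero outside $\cL_t$, is supported in $|\det R|\le p^{a+b}$. So these
coefficients are $O(|u|^{a+b-t})$ by Proposition~\ref{prop:fe}. Thus
\[
 \cN=P(u)P(uXY)P^*(uX)P^*(uY)I
\]
and its images under $\iota_X$, $\iota_Y$, $\iota_X\iota_Y$ have weights
at most $0$. Hence $\cN$ is a power series in $W$. Put $u=1$. Since
$\varrho_t=P^*$, Proposition~\ref{prop:corner} with $r=0$ and
\eqref{eq:zero} give $\cN=P(1)\cA(W)$.

Now put $d=4^h\det S$, and apply Proposition~\ref{prop:norm} and
\eqref{eq:mass} with $M=2S$ and $\Delta=2d$. Passing from $dM$ and
$\det M$ to $dS$ and $D(S)$ multiplies the product of the densities by
$2^{1-t}$. The operators $E$ give the same zeta quotients as in
\eqref{eq:reduced}. Since $t$ is odd, scaling by units shows that the
densities depend only on $\ord x$. So the two sums over $d$ are the Euler
products $\prod_p(1-p^{-1})^{-1}I$ and $\prod_p(1-p^{-1})^{-1}\iota_XI$,
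evaluated at $u=p^{-s}$ and $X=\overline Y=\alpha_pp^{-l/2}$. With
\eqref{eq:dup} this is the asserted formula.
\end{proof}

\begin{thebibliography}{Ka-Ki 22}
\bibitem[C-G 07]{CG} G.~Chinta and P.~E.~Gunnells: Weyl group multiple
Dirichlet series constructed from quadratic characters,
\textit{Invent. Math.} \textbf{167} (2007), 327--353.
\bibitem[Co 75]{Co} H.~Cohen: Sums involving the values at negative
integers of $L$-functions of quadratic characters, \textit{Math. Ann.}
\textbf{217} (1975), 271--285.
\bibitem[H1 18]{H1} S.~Hayashida: A certain Dirichlet series of
Rankin-Selberg type associated with the Ikeda lift of half-integral
weight, arXiv:1805.06134.
\bibitem[H2 18]{H2} S.~Hayashida: Rankin-Selberg method for Jacobi forms
of integral weight and of half-integral weight on symplectic groups,
arXiv:1804.04319.
\bibitem[Hi 26]{Hi} J.~Higashitani: On the period formula for the
Ikeda-Yamana lift for the unitary group, arXiv:2605.18294.
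\bibitem[H-I 13]{HI} K.~Hiraga and T.~Ikeda: On the Kohnen plus space for
Hilbert modular forms of half-integral weight I, \textit{Compos. Math.}
\textbf{149} (2013), 1963--2010.
\bibitem[Ib 92]{Ib} T.~Ibukiyama: On Jacobi forms and Siegel modular
forms of half integral weights, \textit{Comment. Math. Univ. St. Paul.}
\textbf{41} (1992), 109--124.
\bibitem[I-S 95]{IS} T.~Ibukiyama and H.~Saito: On zeta functions
associated to symmetric matrices I, \textit{Amer. J. Math.} \textbf{117}
(1995), 1097--1155.
\bibitem[Ik 01]{Ik01} T.~Ikeda: On the lifting of elliptic cusp forms to
Siegel cusp forms of degree $2n$, \textit{Ann. of Math.} \textbf{154}
(2001), 641--681.
\bibitem[Ik 17]{Ik17} T.~Ikeda: On the functional equation of the Siegel
series, \textit{J. Number Theory} \textbf{172} (2017), 44--62.
\bibitem[Ka 99]{Ka} H.~Katsurada: An explicit formula for Siegel series,
\textit{Amer. J. Math.} \textbf{121} (1999), 415--452.
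\bibitem[K-K 08]{KK08} H.~Katsurada and H.~Kawamura: A certain Dirichlet
series of Rankin-Selberg type associated with the Ikeda lifting,
\textit{J. Number Theory} \textbf{128} (2008), 2025--2052.
\bibitem[K-K 15]{KK15} H.~Katsurada and H.~Kawamura: Ikeda's conjecture
on the period of the Duke-Imamo\=glu-Ikeda lift, \textit{Proc. Lond.
Math. Soc.} \textbf{111} (2015), 445--483.
\bibitem[Ka-Ki 22]{KaKi} H.~Katsurada and H.~H.~Kim: Rankin-Selberg
convolution for the Duke-Imamoglu-Ikeda lift, arXiv:2206.05969.
\bibitem[Ki 84]{Ki84} Y.~Kitaoka: Dirichlet series in the theory of
Siegel modular forms, \textit{Nagoya Math. J.} \textbf{95} (1984),
73--84.
\bibitem[Ki 93]{Ki93} Y.~Kitaoka: \textit{Arithmetic of Quadratic Forms},
Cambridge Tracts in Math. \textbf{106}, Cambridge Univ. Press (1993).
\bibitem[K-S 89]{KoSk} W.~Kohnen and N.-P.~Skoruppa: A certain Dirichlet
series attached to Siegel modular forms of degree two, \textit{Invent.
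Math.} \textbf{95} (1989), 541--558.
\bibitem[K-Z 81]{KoZa} W.~Kohnen and D.~Zagier: Values of $L$-series of
modular forms at the center of the critical strip, \textit{Invent. Math.}
\textbf{64} (1981), 175--198.
\bibitem[Su 14]{Su} R.-H.~Su: Eisenstein series in Kohnen plus space for
Hilbert modular forms, arXiv:1403.7662.
\bibitem[Sw 95]{Sw} W.~J.~Sweet: A computation of the gamma matrix of a
family of $p$-adic zeta integrals, \textit{J. Number Theory} \textbf{55}
(1995), 222--260.
\bibitem[Ya 90]{Ya} T.~Yamazaki: Rankin-Selberg method for Siegel cusp
forms, \textit{Nagoya Math. J.} \textbf{120} (1990), 35--49.
\bibitem[Za 77]{Za} D.~Zagier: Modular forms whose Fourier coefficients
involve zeta-functions of quadratic fields, in \textit{Modular Functions
of One Variable VI}, Lecture Notes in Math. \textbf{627} (1977),
105--169.
\end{thebibliography}

\end{document}
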